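\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\G{\mathbb G}
\def\B{\mathcal B}\def\D{\mathcal D}\def\M{\mathfrak M}
\def\ve{\varepsilon}
\def\x{{\bf x}}\def\y{{\bf y}}\def\bt{{\bf t}}\def\bc{{\bf c}}\def\bv{{\bf v}}
\def\n{\mathsf n}\def\aaa{\mathsf a}\def\kk{\mathsf k}
\def\sums{\sideset{}{^*}\sum}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\hgt}{ht}

\title{\large\bf SHARP ERROR TERMS FOR THE $K$-TH DIVISOR FUNCTION OVER VALUES OF QUADRATIC POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F\in\Z[x_1,\dots,x_n]$ have degree two and a quadratic part of rank $r$. Lapkova and Zhou evaluated the sum of $\tau_k(F(\x))$ over an expanding box $X\B$ when $r=n\ge3$. For every $k\ge2$ we reduce their error term to $O(X^{n-1+\ve})$ if $r\ge4$, which is best possible, and to $O(X^{n-1/2+\ve})$ if $r=3$. We also prove their formula, with a power saving independent of $k$, for absolutely irreducible $F$ with $n=r=2$. These statements use the recently proved Riemann hypothesis for Dirichlet $L$-functions. Without it we obtain the sharp error term for $k\le3r-8$, and a power saving in two variables for every $k$.
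\end{abstract}

\tableofcontents

\section{Introduction}
For $k\ge2$ let $\tau_k(m)$ count the ordered factorisations of $m$ into $k$ positive integers, and put $\tau_k(m)=0$ if $m\notin\Z_+$. Let
\[F(\x)=\x^TQ\x+{\bf L}^T\x+N_0\in\Z[x_1,\dots,x_n],\]
where $Q$ is symmetric of rank $r$. Let $\B\subset\R^n$ be a closed box with non-empty interior such that $F\ge0$ on $X\B$ for all large $X$. We study
\[\Sigma_{k,F}(X;\B)=\sum_{\x\in X\B\cap\Z^n}\tau_k(F(\x)).\]

For $k=2$ and the sum of three squares, Guo and Zhai \cite{GZ} found an asymptotic formula with error $O(X^{8/3+\ve})$. Zhao \cite{Zh} improved this to $O(X^2\log^7X)$ and observed that the exponent cannot be lowered.

For $k=3$, Sun and Zhang \cite{SZ} obtained the error $O(X^{11/4+\ve})$ for three squares, and Hu and Yang \cite{HY} obtained $O(X^{7/2+\ve})$ for four. Hu and L\"u \cite{HL} treated sums of squares for larger $k$. The general result is due to Lapkova and Zhou \cite{LZ}. Put $\varrho_F(q)=q^{1-n}\#\{\x\bmod q:q\mid F(\x)\}$ and
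\begin{equation}\label{L}
L(s;k,F)=\prod_p\frac{(1-p^{-s})^k}{1-p^{-1}}\sum_{\ell\ge0}\frac{\varrho_F(p^\ell)\big(\tau_k(p^\ell)-p^{s-1}\tau_k(p^{\ell-1})\big)}{p^{\ell s}},
\end{equation}
\[P(z)=\sum_{j=0}^{k-1}C_{k,j}(F)z^j=\res_{s=1}\zeta(s)^kL(s;k,F)e^{(s-1)z},\]
\[E(X)=\Sigma_{k,F}(X;\B)-\int_{X\B}P(\log F(\bt))\,d\bt .\]
They proved that, for $r=n\ge3$,
\begin{equation}\label{old}
E(X)\ll X^{n-\frac{n-2}{n+2}\min(1,\frac4{k+1})+\ve}.
\end{equation}

In two variables, Daniel treated definite forms (see \cite[\S1]{LZ}), and Chanana and Singh \cite{CS} obtained a power saving for $k=3$. The polynomial $x_1x_2+h$, summed under a hyperbola, gives the correlation of $\tau_k$ with $\tau_2$. There Drappeau \cite{Dr} and Topacogullari \cite{To} saved a power for all $k$. We know of no such formula for a general binary polynomial when $k\ge4$.

Our main result is as follows.

\begin{theorem}\label{main}
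There is an absolute constant $c>0$ such that, for all $k\ge2$,
\[E(X)\ll\begin{cases}
X^{n-1+\ve}&\text{if $r\ge4$, or if $n=r=3$ and $k=2$},\\
X^{n-1/2+\ve}&\text{if $r=3$},\\
X^{2-c}&\text{if $n=r=2$ and $F$ is irreducible over $\mathbb C$}.
\end{cases}\]
In each case \eqref{L} converges absolutely for $\Re s>1/2$, we have $C_{k,k-1}(F)>0$, and $E(X)=\Omega(X^{n-1})$.
\end{theorem}

Let $\kappa\ge0$ be such that
\begin{equation}\label{kappa}
L(\tfrac12+it,\chi)\ll_\ve\big(l(1+|t|)\big)^{\kappa+\ve}
\end{equation}
for all $l\ge1$, all primitive $\chi\bmod l$ and all real $t$. Petrow and Young \cite{PY} proved \eqref{kappa} with $\kappa=1/6$. In November 2026, Alp\"oge and Claude gave a formally verified proof that no Dirichlet $L$-function vanishes in $\Re s>1/2$; see \cite[Theorem 1.1]{Li} for a written proof and \cite{Ba} for an exposition. By \cite[Corollary 5.20]{IK} this gives $\kappa=0$. We use it in no other way: the upper bounds in Theorem \ref{main} are the case $\kappa=0$ of the next two results.

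\begin{theorem}\label{th3}
Let $r\ge3$ and $\nu=1+\kappa\max(0,k-4)$. Then
\[E(X)\ll X^{n-\theta+\ve},\qquad \theta=\min\Big(1,\frac{r-2}{2\nu}\Big).\]
If $n=r=3$ and $k=2$, one may take $\theta=1$.
\end{theorem}

\begin{theorem}\label{th2}
Let $n=r=2$ and let $F$ be irreducible over $\mathbb C$. Then $E(X)\ll X^{2-c/(1+\kappa k)}$, where $c>0$ is absolute.
\end{theorem}

A reader who prefers to rely only on refereed literature may take $\kappa=1/6$. Then
\[\theta=\min\Big(1,\frac{3(r-2)}{\max(6,k+2)}\Big).\]
This improves \eqref{old} for every $n$ and $k$, and it is sharp when $r\ge4$ and $k\le3r-8$. Theorem \ref{th2} then saves an exponent $\gg1/k$.

For Theorem \ref{th3} we keep the minor arc argument of \cite{LZ}, but take much longer major arcs. In two variables that argument saves nothing. There we follow the strategy of Pitt \cite{Pi}, Topacogullari \cite{To} and Assing, Blomer and Li \cite{ABL}, and reduce to two kinds of shifted convolution. Like Blomer and Harcos \cite{BH}, we view these as Fourier coefficients of products of functions on $\mathrm{SL}_2(\R)$. We estimate them by the classical device of pairing with a Poincar\'e series; compare \cite{GM}. Weil's bound for Kloosterman sums suffices for this.

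\paragraph{Notations.}
We write $e(z)=e^{2\pi iz}$. Starred sums run over reduced residues or over primitive characters. The value of $\ve>0$ may change from line to line, and implied constants may depend on $F,k,\B,\ve$. A quantity is negligible if it is $O_l(X^{-l})$ for every $l$. Throughout, $\lambda=1+X^2|\beta|$.

\section{The proof of Theorem \ref{th3}}
\subsection{Setting up the circle method}\label{setup}
Fix a smooth $W_0\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\Z}W_0(u/2^j)=1$ for $u>0$. Choose $M\asymp X^2$, $M\ge X^2$, such that $|F|\le M$ on the support of the weights $w$ used below. Let $W(u)=\sum_UW_0(u/U)$, where $U$ runs over the powers of two in $[1,2M]$. Then $W=1$ on $[1,M]$. Put
\[T(\alpha)=\sum_m\tau_k(m)W(m)e(m\alpha),\qquad\text{so that}\qquad\int_0^1|T|^2\ll X^{2+\ve}.\]

Let $\varpi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. If $a_i$ and $b_i$ are the least and greatest integers in the $i$-th side of $X\B$, set
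\[w_i^Y(t)=\varpi\Big(\frac{t-a_i}Y\Big)\varpi\Big(\frac{b_i-t}Y\Big),\qquad w(\bt)=\prod_iw_i^1(t_i).\]
On $\Z^n$ the function $w$ is the indicator of $X\B$. Define
\[S(\alpha)=\sum_\x w(\x)e(\alpha F(\x)),\qquad I(\beta)=\int w(\bt)e(\beta F(\bt))\,d\bt .\]
Then $\Sigma_{k,F}(X;\B)=\int_0^1S(\alpha)T(-\alpha)\,d\alpha$. For $(a,q)=1$, Poisson summation gives
\begin{equation}\label{poi}
S(a/q+\beta)=\sum_{\bc\in\Z^n}G(q,a;\bc)\int w(\bt)e\big(\beta F(\bt)-\bc\cdot\bt/q\big)\,d\bt,
\end{equation}
where $G(q,a;\bc)=q^{-n}\sum_{\x\bmod q}e((aF(\x)+\bc\cdot\x)/q)$. Squaring out, we find
\begin{equation}\label{gauss}
|G(q,a;\bc)|^2\le q^{-n}\#\{\y\bmod q:2Q\y\equiv{\bf0}\}\ll q^{-r}.
\end{equation}
Write $G(q,a)=G(q,a;{\bf0})$ and $S_F(q)=\sum^*_{a\bmod q}G(q,a)\ll q^{1-r/2}$. By orthogonality, $\varrho_F(d)=\sum_{q\mid d}S_F(q)$.

Let $\M(H)\subset\R/\Z$ consist of the points $a/q+\beta$ with $(a,q)=1$, $q\le H$ and $|\beta|\le H/(qX^2)$. Its measure is $O(H^2/X^2)$. The arcs are disjoint for $H\le X/2$, and $\M(X)=\R/\Z$. We take $\M(H_0)$ as the major arcs, where $H_0=X^{1/\nu-\ve}$.

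\subsection{Contribution from the minor arcs}
\begin{lemma}\label{weyl}
For any rank $r$, if $1\le H\le X$ and $\alpha\notin\M(H)$, then $S(\alpha)\ll X^{n+\ve}H^{-r/2}$.
\end{lemma}
\begin{proof}
Weyl differencing, followed by a choice of $r$ independent rows of $Q$, gives
\[|S(\alpha)|^2\ll\sum_{|\y|\ll X}\prod_i\min\big(X,\|\alpha(2Q\y)_i\|^{-1}\big)\ll X^{2n-2r}\Big(\sum_{|z|\ll X}\min(X,\|\alpha z\|^{-1})\Big)^r.\]
By Dirichlet's theorem, $|\alpha-a/q|\le H/(qX^2)\le q^{-2}$ for some reduced $a/q$ with $q\le X^2/H$. Necessarily $q>H$. Hence the last sum over $z$ is $\ll(X/q+1)(X+q\log q)\ll X^{2+\ve}/H$.
\end{proof}

By Cauchy's inequality, $\int_{\M(H)}|T|\ll X^\ve H$. Summing over the sets $\M(2H)\setminus\M(H)$ with $H=2^jH_0<X$, we see that the minor arcs contribute
\begin{equation}\label{minor}
\ll X^{n+\ve}H_0^{1-r/2}\ll X^{n-\theta+\ve}.
\end{equation}

\subsection{Contribution from the major arcs}
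We need four lemmas. The first is proved in Section \ref{sint}.

\begin{lemma}\label{osc}
Let $Q'$ be a fixed real symmetric $m\times m$ matrix of rank at least $r'\ge0$. Let $u_1,\dots,u_m$ be supported in $|t|\ll X$ and have total variation $O(1)$. Then, uniformly in $\y\in\R^m$,
\[\int\prod_iu_i(t_i)\,e(\beta\bt^TQ'\bt+\y\cdot\bt)\,d\bt\ll X^m\lambda^{-r'/2+\ve}.\]
In particular $I(\beta)\ll X^n\lambda^{-r/2+\ve}$.
\end{lemma}

\begin{lemma}\label{approx}
On $\M(H_0)$ we have
\[S(a/q+\beta)=G(q,a)I(\beta)+O\big(X^{n-1+\ve}(q\lambda)^{1-r/2}\big).\]
\end{lemma}
\begin{proof}
We must bound the terms $\bc\ne{\bf0}$ in \eqref{poi}. Let $Y_0$ be the power of two in $(qX^\ve,2qX^\ve]$, so that $Y_0\le2X$. Write
\[w_i^1=w_i^{Y_0}+\sum_{Y<Y_0}(w_i^Y-w_i^{2Y}),\]
with $Y\ge1$ running over powers of two. This splits $w$ into $O(\log^nX)$ products $\prod u_i(t_i)$. Fix one of them. Let $J$ be the set of $i$ for which $u_i$ is a difference $w_i^{Y_i}-w_i^{2Y_i}$, and put $Y_i=Y_0$ for $i\notin J$. Then $u_i^{(l)}\ll Y_i^{-l}$, and for $i\in J$ the support of $u_i$ has measure $O(Y_i)$.

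We have $|\beta|\le X^{-1-\ve}/q$. So if $c_i\ne0$, the first derivative of the phase in $t_i$ has size $\asymp|c_i|/q$, and the second is $\ll|c_i|/(qY_i)$. Repeated integration by parts shows that the $\bc$ with $\max_i|c_i|Y_i>qX^\ve$ make a negligible total contribution. The remaining $\bc\ne{\bf0}$ are supported on $J$. They occur only if $j=|J|\ge1$, and there are $\ll\prod_{i\in J}(qX^\ve/Y_i)$ of them.

Deleting $j$ rows and $j$ columns of $Q$ lowers its rank by at most $2j$. We apply Lemma \ref{osc} in the variables outside $J$ and integrate trivially in the others. Each integral is then $\ll X^{n-j+\ve}\lambda^{j-r/2}\prod_{i\in J}Y_i$. By \eqref{gauss}, the total is
\[\ll X^{n+\ve}(q\lambda)^{-r/2}(q\lambda/X)^j.\]
Since $q\lambda\ll X$ and $j\ge1$, the lemma follows.
\end{proof}

In Section \ref{div} we define polynomials $P_q$ of degree less than $k$, with coefficients $O(q^{-1+\ve})$. Put
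\[T_q(\beta)=\int W(u)P_q(\log u)e(\beta u)\,du.\]
The next two lemmas are proved in Sections \ref{div} and \ref{sint}.

\begin{lemma}\label{ms}
For $1\le H\le X$,
\[\sum_{q\le H}\ \sums_{a\bmod q}\int_{|\beta|\le H/(qX^2)}|T(a/q+\beta)-T_q(\beta)|^2\,d\beta\ll X^\ve H^{2\nu}.\]
\end{lemma}

\begin{lemma}\label{si}
Let $F$ be as in Theorem \ref{th3} or \ref{th2}. Define $I$ with any weight $0\le w\le1$ that is supported in $|\bt|\ll X$ and satisfies $\int|w-1_{X\B}|\ll X^n/D$, where $1\le D\le X$. Then
\[\sum_{q\ge1}S_F(q)\int_\R I(\beta)T_q(-\beta)\,d\beta=\int_{X\B}P(\log F(\bt))\,d\bt+O(X^{n+\ve}/D).\]
\end{lemma}

On $\M(H_0)$ we replace $S(\alpha)T(-\alpha)$ by $G(q,a)I(\beta)T_q(-\beta)$. The difference is $(S-GI)T+GI(T-T_q)$. By Lemmas \ref{osc}--\ref{ms} and Cauchy's inequality, the points with $q\lambda\asymp H$ contribute
\[\ll X^{n-1+\ve}H^{1-r/2}\cdot H+X^{n+\ve}H^{-r/2}\cdot\frac HX\cdot H^\nu\ll X^{n-1+\ve}H^{1+\nu-r/2}.\]
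For $1\le H\ll X^{1/\nu}$ this is $O(X^{n-\theta+\ve})$.

Next we extend the sum to all $q$ and the integrals to $\R$. By Plancherel's theorem, $\int|T_q|^2\ll X^{2+\ve}q^{-2+\ve}$. By Cauchy's inequality and Lemma \ref{osc}, the cost is therefore
\[\ll X^{n+\ve}\sum_qq^{-r/2+\ve}\min(1,q/H_0)^{(r-1)/2}\ll X^{n+\ve}H_0^{1-r/2}.\]
Now \eqref{minor} and Lemma \ref{si}, with $D=X$, give the first assertion of Theorem \ref{th3}.

\subsection{The case $n=r=3$, $k=2$}
Let $f=1-\varpi(\,\cdot-2)$. For $m\ge1$ we have
\[\tau_2(m)=\sum_{d\mid m}\big(f(d/X)+1-f(m/(dX))\big).\]
For $m=0$ the right side is $O(X)$. Moreover $F$ has $O(X^{1+\ve})$ integer zeros in $X\B$, as one sees by diagonalising over $\mathbb Q$ and fixing one variable. Put
\[g_d(\bt)=w(\bt)\big(f(d/X)+1-f(F(\bt)/(dX))\big),\]
which vanishes unless $d\ll X$. Detecting $d\mid F(\x)$ by additive characters and applying Poisson summation, we get
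\begin{equation}\label{tern}
\Sigma_{2,F}(X;\B)=\sum_{d\ll X}\frac1d\sum_{q\mid d}\sum_{\bc}\widehat g_d(\bc/q)\sums_{a\bmod q}G(q,a;\bc)+O(X^{2+\ve}).
\end{equation}

By Lemma \ref{osc} and Fourier inversion, the images under $F$ of the measures $w\,d\bt$ and $1_{X\B}\,d\bt$ have density $O(X)$. For $\emptyset\ne J\subset\{1,2,3\}$ we claim that
\[\Big\|\Big(\prod_{i\in J}\partial_i\Big)g_d\Big\|_1\ll X^2d^{1-|J|}.\]
Indeed, each derivative falling on $f(F/(dX))$ gains a factor $1/d$. If $l\ge1$ derivatives fall on $w$, the integral is $\ll X^{3-l}d^{l-|J|}$. If none does, the integrand is supported on $dX\le F\le2dX$, which has $w$-measure $O(dX^2)$. This proves the claim. Hence
\[\widehat g_d(\bc/q)\ll X^2q\prod_{c_i\ne0}|c_i|^{-1}\qquad(\bc\ne{\bf0}),\]
and the terms with $|\bc|>X^2$ are negligible.

The sum over $a$ in \eqref{tern} factors over the prime powers dividing $q$. For a prime $p\nmid2\det(2Q)$, completing the square shows that $G(p,a;\bc)$ is a constant of modulus $p^{-3/2}$ times $(\frac ap)e((ua+u'\bar a)/p)$, for some $u,u'$. Summing over $a$ gives a Sali\'e sum, a Gauss sum or zero, so the result is at most $2/p$ in modulus. For the other prime powers we use \eqref{gauss}. Thus, with $q_2$ the squarefull part of $q$,
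\begin{equation}\label{salie}
\sums_{a\bmod q}G(q,a;\bc)\ll q^{-1+\ve}q_2^{1/2}.
\end{equation}
So the terms $\bc\ne{\bf0}$ contribute $\ll X^{2+\ve}\sum_{q\ll X}q_2^{1/2}/q\ll X^{2+\ve}$.

The terms $\bc={\bf0}$ give $\sum_d\varrho_F(d)d^{-1}\int g_d$, and we may replace $w$ by $1_{X\B}$ at a cost $O(X^{2+\ve})$. We have $\sum\varrho_F(d)d^{-s}=\zeta(s)\sum S_F(q)q^{-s}$. By \eqref{salie} the last series converges absolutely for $\Re s>0$. Mellin inversion therefore yields constants $c_0,c_1$ such that, for $0<u\le M$,
\[\sum_d\frac{\varrho_F(d)}d\big(f(d/X)+1-f(u/(dX))\big)=c_1\log u+c_0+O\big(X^{-1+\ve}+(X/u)^{1-\ve}\big).\]
We put $u=F(\bt)$, integrate and use the density bound, to obtain
\[\Sigma_{2,F}(X;\B)=\int_{X\B}(c_1\log F+c_0)\,d\bt+O(X^{2+\ve}).\]
Comparison with the formula already proved shows that $c_1z+c_0=P(z)$. This finishes the proof of Theorem \ref{th3}.

\section{The proof of Theorem \ref{th2}}
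\subsection{Setting up the circle method}
Write $Q[\y]=\y^TQ\y$ and $\x_0=-(2Q)^{-1}{\bf L}$. Then $F(\x)=Q[\x-\x_0]+h$ with $h\in\mathbb Q$, and irreducibility over $\mathbb C$ means that $h\ne0$. Put
\[D=X^\eta,\qquad V=D^5,\]
where $\eta>0$ is smaller than a suitable absolute constant. Implied constants may depend on $\eta$. The letter $C$ denotes absolute constants, independent of $\eta$.

Choose a smooth $0\le f\le1$ on $\R^2$ whose derivatives of order $l$ are $O(D^l)$. We require that $f$ vanish for $|\y|\le1/D$, and that $f=1_\B$ outside an $O(1/D)$-neighbourhood of $\partial\B\cup\{{\bf0}\}$. In this section $S$ and $I$ are formed with the weight $w(\x)=f((\x-\x_0)/X)$. Then
\begin{equation}\label{start}
\Sigma_{k,F}(X;\B)=\int_0^1S(\alpha)T(-\alpha)\,d\alpha+O(X^{2+\ve}/D).
\end{equation}
Since $|\nabla Q[\y]|\gg|\y|\ge1/D$ on the support of $f$, integration by parts gives
\begin{equation}\label{Idec}
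I(\beta)\ll_lX^2(1+X^2|\beta|/D^2)^{-l}.
\end{equation}

In $\G=\mathrm{SL}_2(\R)$ let $\n(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $\aaa(y)=\mathrm{diag}(y^{1/2},y^{-1/2})$, and let $\kk(\vartheta)$ be the rotation by $\vartheta$. For row vectors $\bv\in\Z^2\setminus\{{\bf0}\}$ put
\[\hgt(g)=\max_\bv|\bv g|^{-2}=\max_{\gamma\in\mathrm{SL}_2(\Z)}\Im(\gamma g i).\]
By $\D$ we denote any product of at most two members of a fixed basis of left-invariant vector fields on $\G$. Right translation by $\aaa(y)$ changes heights, and bounds for these derivatives, by a factor $\ll(y+1/y)^C$.

We use the following standard facts \cite{We}, \cite[\S1]{Sh}. The Weil representation $\omega$ attached to $Q$ is a smooth representation of $\G$ on the Schwartz space of $\R^2$, and
\[\omega(\n(u)\aaa(y))f(\y)=y^{1/2}e(uQ[\y])f(y^{1/2}\y).\]
For ${\bf z}\in(2Q)^{-1}\Z^2/\Z^2$ put $\Theta_{\bf z}(g)=\sum_{\y\in{\bf z}+\Z^2}\omega(g)f(\y)$. Under left translation by $\mathrm{SL}_2(\Z)$ the vector $(\Theta_{\bf z})$ transforms by a unitary representation. This representation is trivial on $\Gamma(N)$ for some $N\ge3$ depending on $Q$, and we may assume that $Nh\in\Z$.

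Let $\Theta=\Theta_{-\x_0}$ and $g_\alpha=\n(\alpha)\aaa(X^{-2})$. Then
\[S(\alpha)=Xe(h\alpha)\Theta(g_\alpha).\]
The rotations act equicontinuously on the Schwartz space, so $\omega(\kk(\vartheta))\omega(\D)f(\y)\ll D^C(1+|\y|)^{-3}$. Here $C$ is absolute because there are only three real classes of $Q$. Write $g=\gamma\n(u)\aaa(y)\kk(\vartheta)$ with $\gamma\in\mathrm{SL}_2(\Z)$ and $y=\hgt(g)\ge\sqrt3/2$. Estimating the series trivially, we obtain
\[\D\Theta(g)\ll D^C\hgt(g)^{1/2}.\]

Let $0\le\psi_0\le1$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\[\psi(g)=\frac12\sum_{\bv\ \rm primitive}\psi_0(V|\bv g|),\qquad\Theta^\flat=(1-\psi)\Theta.\]
At most one pair $\pm\bv$ contributes to $\psi(g)$. Hence $0\le\psi\le1$ and $\D\psi\ll1$. So $\Theta^\flat$ is $\Gamma(N)$-invariant and is supported on $\hgt\le4V^2$, and
\begin{equation}\label{flat}
\D\Theta^\flat\ll D^C.
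\end{equation}
The function $\psi(g_\alpha)$ is supported on $\M(X/V)$, and on the arc about $a/q$ it equals
\[\psi_q(\beta)=\psi_0\big(VqX^{-1}\sqrt{1+X^4\beta^2}\big).\]
We split the integral in \eqref{start} into a major arc part, weighted by $\psi(g_\alpha)$, and a minor arc part, weighted by $1-\psi(g_\alpha)$.

\subsection{Contribution from the minor arcs}
Put
\[S^\flat(\alpha)=Xe(h\alpha)\Theta^\flat(g_\alpha),\qquad R(m)=\int_0^1S^\flat(\alpha)e(-m\alpha)\,d\alpha.\]
The minor arc part is $\sum_m\tau_k(m)W(m)R(m)$.

The integral $\int_0^1|S|^2$ is at most the number of solutions of $F(\x)=F(\y)$ in a box of side $O(X)$. This number is $O(X^{2+\ve})$, by Lemma \ref{weyl} for that box and a dyadic summation. Also $R(m)\ll X^6/m^2$ for $m\ne0$, by two integrations by parts. Parseval's identity now gives
\begin{equation}\label{pars}
\sum_{m\ne0}\tau_2(|m|)|R(m)|^2\ll X^{2+\ve}.
\end{equation}
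All further cancellation comes from the next lemma.

\begin{lemma}\label{poin}
Let $N\ge3$ and $K\ge1$ be arbitrary integers, and put $\Gamma_{N,K}=\Gamma(N)\cap\Gamma_0(NK)$. Let $\Psi$ be smooth on $\Gamma_{N,K}\backslash\G$. Suppose that every $\D\Psi$ has mean square at most $1$ for the invariant probability measure. Then, for integers $\ell\ne0$ and for $0<Y\le1$,
\[\frac1N\int_0^N\Psi(\n(u)\aaa(Y))e\Big(\frac{\ell u}N\Big)du\ll_\ve N^C\Big(\frac{K|\ell|}Y\Big)^\ve\Big((KY)^{1/2}+(\ell,K)^{1/4}Y^{1/4}\Big).\]
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_{N,K}$, $\Gamma_\infty=\n(N\Z)$ and $\Psi_\ell(g)=N^{-1}\int_0^N\Psi(\n(u)g)e(\ell u/N)\,du$. We use the Haar measure $y^{-2}du\,dy\,d\vartheta$ in the coordinates $\n(u)\aaa(y)\kk(\vartheta)$.

A smooth function on a fixed rectangle is bounded in terms of the $L^1$-norms of itself, its first derivatives and its mixed second derivative. Apply this to $\Psi_\ell(\aaa(Yy)\kk(\vartheta))$ on $[1,2]\times[0,2\pi]$. The derivatives are combinations of the $(\D\Psi)_\ell$ with bounded coefficients. So it is enough to bound
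\[J=Y\int_Y^{2Y}\int_0^{2\pi}\big|(\D\Psi)_\ell(\aaa(y)\kk(\vartheta))\big|\,\frac{d\vartheta\,dy}{y^2}.\]
There is a measurable $\phi$ with $|\phi|\le1$, supported on $Y\le y\le2Y$ and satisfying $\phi(\n(u)g)=e(\ell u/N)\phi(g)$, such that
\[J=\frac YN\int_{\Gamma_\infty\backslash\G}\phi\,\D\Psi=\frac YN\int_{\Gamma\backslash\G}\mathcal P\,\D\Psi,\qquad\mathcal P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi(\gamma g).\]
The index of $\Gamma$ in $\mathrm{SL}_2(\Z)$ is $\ll N^CK^{1+\ve}$. Hence $J\ll N^CYK^{1/2+\ve}\|\mathcal P\|_2$.

For $c\ne0$ we have $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=\n(a/c)\sigma_c\n(d/c)$, where $\sigma_c=\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)$. Unfolding over the double cosets $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$ gives
\[\|\mathcal P\|_2^2=O(N/Y)+\sum_{\substack{c\ne0\\NK\mid c}}\ \sum_{\substack{a,d\bmod N|c|\\ad\equiv1\ (N|c|)\\d\equiv1\ (N)}}e\Big(\frac{\ell(a+d)}{Nc}\Big)\int_\G\overline{\phi(g)}\phi(\sigma_cg)\,dg.\]
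The integrand vanishes unless $Y\le y\le2Y$ and $y/(c^2(u^2+y^2))\ge Y$. So the integral is $O(1/(|c|Y))$, and it vanishes for $|c|>2/Y$.

Detecting $d\equiv1\pmod N$ by additive characters writes the sum over $a,d$ as an average of $N$ Kloosterman sums to the modulus $N|c|$. By Weil's bound it is $\ll(\ell,Nc)^{1/2}(N|c|)^{1/2+\ve}$. For $c=NKj$ we have $(\ell,Nc)\le N^2(\ell,K)(\ell,j)$. Summing over $1\le|j|\le2/(KY)$, we get
\[\|\mathcal P\|_2^2\ll N^C(|\ell|/Y)^\ve\big(Y^{-1}+(\ell,K)^{1/2}K^{-1}Y^{-3/2}\big),\]
and the lemma follows.
\end{proof}

Taking $\Psi=\Theta^\flat$, $K=1$ and $\ell=Nh$, we find in particular that $R(0)\ll D^CX^{1/2}$.

\begin{lemma}\label{II}
Let $D^3\le B\le X^{3/5}$ and $\xi_b\ll X^\ve$. Then
\[\sum_{1\le a\ll X^2/B}\Big|\sum_{b\asymp B}\xi_bR(ab)\Big|\ll X^{2+\ve}/D.\]
\end{lemma}
\begin{proof}
By Cauchy's inequality, the square of the left side is
\[\ll\frac{X^{2+\ve}}B\sum_{b_1,b_2\asymp B}|\mathcal C(b_1,b_2)|,\qquad\mathcal C(b_1,b_2)=\sum_{a\in\Z}R(ab_1)\overline{R(ab_2)}.\]
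Let $d=(b_1,b_2)$. For each $b_1$ there are $O(B^{1+\ve}/D^2)$ values of $b_2$ with $d>D^2$. By $2|zz'|\le|z|^2+|z'|^2$, \eqref{pars} and the bound for $R(0)$, these pairs contribute
\[\ll X^\ve BD^{-2}(X^2+D^CBX)\]
to $\sum|\mathcal C|$.

Now let $d\le D^2$ and write $b_i=db_i'$. Then $b_1'\ne b_2'$, since $B\ge D^3$. Choose integers $u_1,u_2$ with $u_1b_1'-u_2b_2'=1$. The solutions of $b_2'm_1=b_1'm_2$ are $(m_1,m_2)=(b_1't,b_2't)$, where $t=u_1m_1-u_2m_2$. Detecting $d\mid t$, we obtain
\[\mathcal C(b_1,b_2)=\frac1d\sum_{j\bmod d}\int_0^1S^\flat\Big(b_2'\alpha+\frac{ju_1}d\Big)\overline{S^\flat\Big(b_1'\alpha+\frac{ju_2}d\Big)}\,d\alpha.\]
Up to a constant of modulus one, the integrand equals $X^2\Psi(\n(\alpha)\aaa(Y))e(h(b_2'-b_1')\alpha)$, where $Y=d/(BX^2)$ and
\[\Psi(g)=\Theta^\flat\big(\n(ju_1/d)\aaa(b_2')g\,\aaa(B/b_2)\big)\,\overline{\Theta^\flat\big(\n(ju_2/d)\aaa(b_1')g\,\aaa(B/b_1)\big)}.\]

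Put $N'=Nd^2$ and $K=b_1'b_2'$. Conjugation by $\aaa(b_i')$ maps $\Gamma_{N',K}$ into $\Gamma(N')$, and conjugation by $\n(u/d)$ with $u\in\Z$ maps $\Gamma(N')$ into $\Gamma(N)$. Thus $\Psi$ is $\Gamma_{N',K}$-invariant, and $\D\Psi\ll D^C$ by \eqref{flat}. The integrand has period one, so we may apply Lemma \ref{poin} at level $N'$ with
\[\ell=N'h(b_2'-b_1')\ne0.\]
Here $(\ell,K)\le N'|h|$, because $b_2'-b_1'$ is coprime to $K$. The result is
\[\mathcal C(b_1,b_2)\ll D^C\big(XB^{1/2}+X^{3/2}B^{-1/4}\big).\]
Altogether, the square of the sum in the lemma is
\[\ll X^{4+\ve}\big(D^{-2}+D^CB^{3/2}X^{-1}+D^CB^{3/4}X^{-1/2}\big)\ll X^{4+\ve}\big(D^{-2}+D^CX^{-1/20}\big).\]
This suffices for small $\eta$.
\end{proof}

\begin{lemma}\label{III}
Let $A_1\ge A_2\ge1$ and $1\le B\le X^{7/10}$, with $X^2/D^2\ll A_1A_2B\ll X^2$. Let $v_1,v_2$ be smooth and supported in $[1/2,2]$, with $v_i^{(l)}\ll D^l$. Then
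\[\sum_{b\asymp B}\Big|\sum_{a_1,a_2}v_1\Big(\frac{a_1}{A_1}\Big)v_2\Big(\frac{a_2}{A_2}\Big)R(a_1a_2b)\Big|\ll X^2/D.\]
\end{lemma}
\begin{proof}
Put $A=A_1A_2$, $t=(A_1/A_2)^{1/2}\ge1$ and $\xi(y_1,y_2)=v_2(y_1)\widehat v_1(y_2)$. Poisson summation in $a_1$ gives
\[\sum_{a_1,a_2}v_1\Big(\frac{a_1}{A_1}\Big)v_2\Big(\frac{a_2}{A_2}\Big)e(-a_1a_2\alpha)=A^{1/2}\mathcal E(\n(\alpha)\aaa(1/A)),\qquad\mathcal E(g)=t\sum_{\bv\in\Z^2}\xi(t\bv g).\]
The function $\mathcal E$ is $\mathrm{SL}_2(\Z)$-invariant. Each $\D\mathcal E$ is a sum of the same shape, in which $\xi$ is replaced by a function that vanishes at the origin and is $\ll D^C(1+|\y|)^{-3}$. The unimodular lattice $\Z^2g$ has $O(y\hgt(g)^{1/2}+y^2)$ non-zero vectors of length at most $y$. Hence, uniformly in $t\ge1$,
\[\D\mathcal E(g)\ll D^C\hgt(g)^{1/2}.\]

The inner sum in the lemma equals
\[XA^{1/2}\int_0^1\Psi(g_\alpha)e(h\alpha)\,d\alpha,\qquad\Psi(g)=\Theta^\flat(g)\,\mathcal E\big(\aaa(b)g\,\aaa(X^2/(Ab))\big).\]
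Here $\Psi$ is $\Gamma_{N,b}$-invariant and $1\ll X^2/(Ab)\ll D^2$. So $|\D\Psi(g)|^2\ll D^C\hgt(\aaa(b)g)$. On the support of $\Psi$ we have $\hgt(\aaa(b)g)\le b\hgt(g)\le4bV^2$.

The group $\aaa(b)\Gamma_{N,b}\aaa(b)^{-1}$ has finite index in $\mathrm{SL}_2(\Z)$. Therefore the mean of $|\D\Psi|^2$ is at most $O(D^C)$ times the mean of $\hgt\cdot1_{\hgt\le4bV^2}$ over $\mathrm{SL}_2(\Z)\backslash\G$. The latter is $O(\log X)$. Lemma \ref{poin}, with $K=b$ and $\ell=Nh$, now bounds the inner sum by
\[D^CXA^{1/2}(b^{1/2}X^{-1}+X^{-1/2}).\]
The total is $\ll D^C(XB+X^{3/2}B^{1/2})\ll D^CX^{37/20}$, which suffices.
\end{proof}

We can now estimate the minor arc part. Consider one summand $W_0(m/U)$ of $W$. If $U\le X^2/D^2$, it contributes $O(X^{2+\ve}/D)$ by \eqref{pars} and Cauchy's inequality.

Otherwise write $m=a_1\cdots a_k$ and insert the weights $W_0(a_i/A_i)$, where the $A_i\ge1$ are powers of two with $\prod A_i\asymp U$. By symmetry we may suppose that $A_1\ge\dots\ge A_k$. Remove $W_0(m/U)$ by Mellin inversion on the imaginary axis. The range $|t|>D$ is negligible, and the variables then carry separate weights $v_i(a_i/A_i)$, with $v_i(u)=W_0(u)u^{-it}$.

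If some subproduct of the $A_i$ lies in $[D^3,X^{3/5}]$, we apply Lemma \ref{II}. If none does, each $A_i$ is either less than $D^3$ or greater than $X^{3/5}$. Since $D^6\le X^{3/5}$, those of the first kind have product less than $D^3$. There are at most three of the second kind, and $A_3\ll X^{2/3}$. Thus $B=A_3\cdots A_k\ll X^{2/3}D^3$, and Lemma \ref{III} applies. We conclude that
\begin{equation}\label{minor2}
\sum_m\tau_k(m)W(m)R(m)\ll X^{2+\ve}/D.
\end{equation}

\subsection{Contribution from the major arcs}
Define
\[\mathfrak S_q(m)=\sums_{a\bmod q}G(q,a)e(-am/q),\]
\[\Delta_q=\max_{b\bmod q}\ \sup_{0<y\le4M}\Big|\sum_{\substack{m\le y\\m\equiv b\ (q)}}\tau_k(m)-\res_{s=1}\frac{y^s}s\sum_{m\equiv b\ (q)}\frac{\tau_k(m)}{m^s}\Big|.\]
The following two lemmas are proved in Sections \ref{sser} and \ref{div} respectively.

\begin{lemma}\label{loc}
We have $\sum_{m\bmod q}|\mathfrak S_q(m)|\ll q^\ve$ and $S_F(q)\ll q^{-1+\ve}$.
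\end{lemma}

\begin{lemma}\label{bv}
Let $\delta=1/(10+10\kappa k)$. For $H\le X$ we have
\[\sum_{q\le H}\Delta_q\ll X^\ve(HX+X^{2-\delta/2}).\]
\end{lemma}

On the support of $\psi_q$ we have $q\le X/V$ and $|\beta|\le1/(qXV)$, while $w$ varies on the scale $X/D$. So the terms $\bc\ne{\bf0}$ in \eqref{poi} are negligible, by integration by parts. Up to a negligible error, the major arc part is thus
\[\sum_{q\le X/V}\int I(\beta)\psi_q(\beta)\sum_m\tau_k(m)\mathfrak S_q(m)W(m)e(-\beta m)\,d\beta.\]
Split the sum over $m$ into residue classes modulo $q$. By partial summation, Lemma \ref{loc} and \eqref{Pq} below, it equals $S_F(q)T_q(-\beta)+O(X^\ve\lambda\Delta_q)$. By \eqref{Idec} we have $\int|I(\beta)|\lambda\,d\beta\ll D^4$. Hence Lemma \ref{bv} bounds the total error by
\[X^\ve D^4(X^2/V+X^{2-\delta/2})\ll X^{2+\ve}/D,\]
provided that $\eta\le\delta/10$.

It remains to replace $\psi_q$ by $1$ and to include all $q$. If $q\le X^{1/2}$, then $\psi_q(\beta)=1$ for $\lambda\le X^{1/3}$, and the other $\beta$ are negligible by \eqref{Idec}. The terms $q>X^{1/2}$ contribute
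\[\ll X^{2+\ve}D^2\sum_{q>X^{1/2}}q^{-2+\ve}\ll X^{3/2+\ve}D^2.\]
Combining Lemma \ref{si} with \eqref{start} and \eqref{minor2}, we obtain $E(X)\ll X^{2-\eta+\ve}$. Since $\eta$ may be taken to be a small absolute multiple of $\delta$, Theorem \ref{th2} follows.

\section{The estimates involving the $k$-th divisor function}\label{div}
Let $q=dq'$, and let $\chi\bmod q'$ be induced by the primitive character $\chi^*$. Then
\begin{equation}\label{fac}
Z_d(s,\chi):=\sum_m\frac{\tau_k(dm)\chi(m)}{m^s}=L(s,\chi^*)^k\sum_l\frac{g_l}{l^s},\qquad\sum_l|g_l|\ll q^\ve,
\end{equation}
where the sum over $l$ is finite. To see this, compare Euler factors at a prime $p\mid q$ with $p^j\,\|\,d$, and put $z=\chi^*(p)p^{-s}$. Their quotient is $\tau_k(p^j)(1-z)^k$ if $p\mid q'$, and it is $(1-z)^k\sum_i\tau_k(p^{i+j})z^i$ otherwise. Since $\tau_k(p^i)$ is a polynomial of degree $k-1$ in $i$, both are polynomials in $z$ of degree at most $k$, with coefficients $O((j+1)^k)$.

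Let $(a,q)=1$. Grouping the terms according to $d=(m,q)$, we get
\begin{equation}\label{tw}
Z(s,a/q):=\sum_m\frac{\tau_k(m)e(am/q)}{m^s}=\sum_{dq'=q}\frac{d^{-s}}{\varphi(q')}\sum_{\chi\bmod q'}\mathfrak g(\bar\chi)\chi(a)Z_d(s,\chi).
\end{equation}
The Gauss sum $\mathfrak g(\bar\chi)$ has squared modulus at most the conductor of $\chi$.

Write the part of \eqref{tw} that comes from principal characters as $\zeta(s)^k\Phi_k(q,s)$, as in \cite{LZ}. It is independent of $a$, and by \eqref{fac}
\begin{equation}\label{Phi}
\Phi_k(q,s)\ll q^{-\min(\Re s,1)+\ve}\qquad(\Re s\ge0).
\end{equation}
The other characters give entire functions, so we may define $P_q$ by
\begin{equation}\label{Pq}
P_q(\log u)=\res_{s=1}Z(s,a/q)u^{s-1}=\res_{s=1}\zeta(s)^k\Phi_k(q,s)u^{s-1}.
\end{equation}
Its coefficients are $O(q^{-1+\ve})$, by \eqref{Phi} and Cauchy's formula.

\begin{proof}[Proof of Lemma \ref{ms}]
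We first note that, for $l_0,t_0\ge1$,
\begin{equation}\label{mom}
\sum_{l\le l_0}\ \sums_{\chi\bmod l}\int_{-t_0}^{t_0}|L(\tfrac12+it,\chi)|^{2k}\,dt\ll(l_0t_0)^{2\nu+\ve}.
\end{equation}
For $k=4$ this is the classical eighth moment bound. Namely, the approximate functional equation \cite[Theorem 5.3]{IK} reduces it to Dirichlet polynomials of length $(l_0t_0)^{1/2+\ve}$. To their fourth powers one applies Gallagher's inequality \cite{Ga}, by which the corresponding mean square of $\sum c_m\chi(m)m^{-it}$ is $\ll\sum(l_0^2t_0+m)|c_m|^2$. For $k<4$ use $|L|^{2k}\le1+|L|^8$. For $k>4$ bound the extra factors by \eqref{kappa}.

It is enough to treat one summand $W_0(u/U)$ of $W$. Apply Mellin inversion to $W_0(u/U)e(\beta u)$ and move the contour to $\Re s=1/2$. By \eqref{Pq} the residue is the corresponding part of $T_q(\beta)$. Since $|\beta|U\ll H/q$, the range $|t|>t_q:=X^\ve H/q$ is negligible. What remains is
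\[\int W_0(u/U)u^{-1/2}\mathcal K(u)e(\beta u)\,du,\qquad\mathcal K(u)=\frac1{2\pi}\int_{-t_q}^{t_q}Z(\tfrac12+it,a/q)u^{it}\,dt.\]
As $\mathcal K$ does not depend on $\beta$, two applications of Plancherel's theorem bound the square integral over $\beta$ by
\[\ll\int_0^\infty|\mathcal K(u)|^2\frac{du}u\ll\int_{-t_q}^{t_q}|Z(\tfrac12+it,a/q)|^2\,dt.\]
By \eqref{tw}, Cauchy's inequality in $d$, orthogonality and \eqref{fac},
\[\sums_{a\bmod q}|Z(\tfrac12+it,a/q)|^2\ll q^\ve\sum_{l\mid q}\ \sums_{\chi\bmod l}|L(\tfrac12+it,\chi)|^{2k}.\]
By \eqref{mom}, the dyadic ranges $q\asymp q_0$ and $l\asymp l_0\le q_0$ contribute
\[\ll X^\ve\frac{q_0}{l_0}\Big(\frac{l_0H}{q_0}\Big)^{2\nu}\le X^\ve H^{2\nu}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{bv}]
We follow the usual proof of the Bombieri--Vinogradov theorem. For primitive $\chi$ put
\[\Delta(y,\chi)=\sup_{0<z\le y}\Big|\sum_{m\le z}\tau_k(m)\chi(m)-\res_{s=1}L(s,\chi)^k\frac{z^s}s\Big|.\]
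We claim that, for $1\le H\le y^{1/2}$,
\begin{equation}\label{bv2}
\sum_{l\le H}\frac1l\sums_{\chi\bmod l}\Delta(y,\chi)\ll y^\ve(Hy^{1/2}+y^{1-\delta/2}).
\end{equation}
For $l\le y^{\delta/2}$, use Perron's formula truncated at height $y^\delta$, together with \eqref{kappa} and convexity. This gives
\[\Delta(y,\chi)\ll y^\ve(y^{1-\delta}+y^{1/2+3\delta\kappa k/2})\ll y^{1-\delta+\ve},\]
which is enough.

Now let $l\asymp l_0>y^{\delta/2}$. Write $m=a_1\cdots a_k$ with $a_i\in[A_i,2A_i)$ and $\prod A_i\le y$. If some $A_i>y^{4/5}$, the P\'olya--Vinogradov inequality in $a_i$ gives a total $\ll l_0^{3/2}y^{1/5+\ve}\ll y^{19/20+\ve}$.

Otherwise the variables can be grouped into two products of sizes $A,B\le y^{4/5}$. (Use one $A_i\ge y^{1/5}$ if there is one; if not, multiply the $A_i$ until the product first exceeds $y^{1/5}$ or they run out.) For sequences $\xi,\xi'$ supported on $m\ll A$ and $m'\ll B$, the large sieve in the form \cite[Chapter 28]{Da} states that
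\[\sum_{l\le l_0}\sums_\chi\max_z\Big|\sum_{mm'\le z}\xi_m\xi'_{m'}\chi(mm')\Big|\ll(l_0^2+A)^{\frac12}(l_0^2+B)^{\frac12}\|\xi\|_2\|\xi'\|_2\log(2AB).\]
This gives a total $\ll y^\ve(l_0y^{1/2}+y^{9/10}+y/l_0)$, and \eqref{bv2} follows.

Finally let $(b,q)=d$. Expand the class $b/d$ in characters modulo $q'=q/d$ and use \eqref{fac}. This yields
\[\Delta_q\ll X^\ve\sum_{dq'=q}\frac1{q'}\sum_{\chi\bmod q'}\Delta(4M/d,\chi^*).\]
So, by \eqref{bv2},
\[\sum_{q\le H}\Delta_q\ll X^\ve\sum_{d\le H}\Big(\frac Hd\Big(\frac Md\Big)^{1/2}+\Big(\frac Md\Big)^{1-\delta/2}\Big)\ll X^\ve(HX+X^{2-\delta/2}).\qedhere\]
\end{proof}

\section{The singular integral and series}
\subsection{The singular integral}\label{sint}
\begin{proof}[Proof of Lemma \ref{osc}]
After differencing, the square of the modulus of the integral is
\[\ll\int_{|{\bf z}|\ll X}\prod_i\min\big(X,|\beta(Q'{\bf z})_i|^{-1}\big)\,d{\bf z}.\]
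Take $r'$ independent forms $(Q'{\bf z})_i$ as coordinates. Each of them contributes $O(X^2\lambda^{-1}\log2\lambda)$, and the rest contributes $O(X^{2(m-r')})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{si}]
In Section \ref{sser} we show that $\sum_qS_F(q)P_q=P$, with absolute convergence. By Fourier inversion, the left side therefore equals
\[\int w(\bt)W(F(\bt))P(\log F(\bt))\,d\bt.\]
Replacing $w$ by $1_{X\B}$ costs $O(X^{n+\ve}/D)$. On $X\B$ we have $W(F)=1$ unless $0\le F<1$. Slicing along a direction $\y$ with $\y^TQ\y\ne0$ shows that $\{\bt\in X\B:|F(\bt)|\le u\}$ has measure $O(u^{1/2}X^{n-1})$. So removing $W$ costs $O(X^{n-1})$.
\end{proof}

\subsection{The singular series}\label{sser}
\begin{proof}[Proof of Lemma \ref{loc}]
The function $\mathfrak S_q(m)$ is multiplicative in $q$, and $\mathfrak S_q(0)=S_F(q)$.

If $p\nmid2\det(2Q)$, diagonalising $Q$ gives $G(p^j,a)=\pm p^{-j}e(ah/p^j)$, with a sign independent of $a$; here $h$ is read modulo $p^j$. So $\mathfrak S_{p^j}(m)=\pm p^{-j}c_{p^j}(m-h)$, where $c_q$ is the Ramanujan sum. Hence
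\[\sum_{m\bmod p^j}|\mathfrak S_{p^j}(m)|\le2,\qquad|S_F(p^j)|\le p^{v_p(h)-j}.\]

For each of the finitely many other primes, choose $l\ge1$ with $p^l\x_0\in\Z_p^2$. Let $e_p$ be the standard character of $\mathbb Q_p/\Z_p$. For $a\in\Z_p^\times$ we have
\[G(p^j,a)=e_p(ah/p^j)\gamma(a),\qquad\gamma(a)=\int_{\Z_p^2}e_p\big(aQ[\x-\x_0]/p^j\big)\,d\x.\]
The substitution $\x\mapsto\x_0+u(\x-\x_0)$ shows that $\gamma(au^2)=\gamma(a)$ for $u\equiv1\pmod{p^l}$. Thus $\gamma$ is invariant under $1+p^{l+2}\Z_p$. Averaging over this group, we see that $\mathfrak S_{p^j}(m)=0$ unless $v_p(m-h)\ge j-l-2$. This leaves $O(1)$ classes $m$, and for each of them $\mathfrak S_{p^j}(m)\ll1$ by \eqref{gauss}. Since $h\ne0$, we also have $S_F(p^j)=0$ for large $j$.
\end{proof}

In all our cases, then, $S_F(q)\ll q^{-1/2+\ve}$. By \eqref{Phi}, the series $\sum_qS_F(q)\Phi_k(q,s)$ converges absolutely and locally uniformly for $\Re s>1/2$. We check, as in \cite{LZ}, that it equals \eqref{L}.

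Averaging \eqref{tw} over $a$ gives $\zeta(s)^k\Phi_k(q,s)=\varphi(q)^{-1}\sum_m\tau_k(m)c_q(m)m^{-s}$. So $\Phi_k$ is multiplicative in $q$, and for $\ell\ge0$
\[\Phi_k(p^\ell,s)=(1-p^{-s})^k\Big(\sum_{i\ge\ell}\frac{\tau_k(p^i)}{p^{is}}-\frac{\tau_k(p^{\ell-1})}{(p-1)p^{(\ell-1)s}}\Big).\]
It follows that
\[\Phi_k(p^\ell,s)-\Phi_k(p^{\ell+1},s)=\frac{(1-p^{-s})^k}{1-p^{-1}}\cdot\frac{\tau_k(p^\ell)-p^{s-1}\tau_k(p^{\ell-1})}{p^{\ell s}}.\]
Since $S_F$ is multiplicative and $\varrho_F(p^\ell)=\sum_{j\le\ell}S_F(p^j)$, partial summation in each Euler factor gives \eqref{L}. By \eqref{Pq} we obtain $\sum_qS_F(q)P_q=P$. Moreover,
\[C_{k,k-1}(F)=\frac1{(k-1)!}\prod_p\Big(1-\frac1p\Big)^{k-1}\sum_{\ell\ge0}\frac{\varrho_F(p^\ell)\tau_{k-1}(p^\ell)}{p^\ell}>0.\]

\section{Final remarks}
It remains to prove the lower bound in Theorem \ref{main}, for which we use Zhao's observation \cite{Zh}. After a reflection if necessary, the first side of $\B$ has a positive right endpoint $b$. Let $X$ be large with $Xb\in\Z$. If $X'<X$ is close enough to $X$, then $X'\B\cap\Z^n$ is contained in $X\B$ and misses the face $x_1=Xb$. This face has $\gg X^{n-1}$ lattice points. The polynomial $F$ vanishes identically on at most two hyperplanes $x_1=\text{const}$, so it is positive at all but $O(X^{n-2})$ of these points. Hence $\Sigma_{k,F}$ jumps by $\gg X^{n-1}$ at $X$, whereas the main term is continuous. Thus $E(X)=\Omega(X^{n-1})$, and Theorem \ref{main} is proved.

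One would like to have $E(X)\ll X^{n-1+\ve}$ in every case of Theorem \ref{main}. We have neither proved nor disproved this for $r\le3$, apart from the case $n=r=3$, $k=2$. For $n=3$, the bound $X^{5/2+\ve}$ is the limit of Cauchy's inequality on the arcs with $q\asymp X$. For $n=2$ we have not computed $c$, and the hypothesis $h\ne0$ is essential to our method, since it keeps the frequency $\ell$ in Lemma \ref{poin} non-zero.

\end{document}
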